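\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\title{Blind quantum tomography of prices and profits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We discuss the reconstruction of a trader's strategy from profit distributions, that is, of a pure quantum state from its quadrature distributions, when the circumstances of the measurements are unknown. We prove that every strategy of finite risk (energy) is determined, up to a canonical transformation, by the unordered set of shapes of its distributions on an arbitrarily short arc of directions. The direction, scale and origin of each distribution may all be hidden. No genericity is assumed, and the hidden angle is recovered by an explicit formula. For strategies produced by thermal tactics any infinite set of shapes suffices, and for strategies with at most $N$ excitations $32N^2$ shapes suffice. The theorem fails for mixed strategies, for classical distributions, and after a Bachelier diffusion of unknown duration.
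\end{abstract}

\section{Introduction}

In the quantum market games of Piotrowski and S\l adkowski \cite{PS} a strategy is a unit vector $\psi\in L^2(\R)$. The logarithms of buying and selling prices are represented by conjugate operators, which in the units $\hslash_E=1$ we take to be $\Q=x$ and $\P=-\ii\,d/dx$. Risk is measured by
$$H=\tfrac12(\P^2+\Q^2),$$
whose eigenvectors are the Hermite functions $h_n$. A trader with activity parameters $(u,v)$ earns the profit $-(u\Q+v\P)$. The distributions of these profits form the Radon transform of the Wigner function, and the reconstruction result of \cite{PS} is that inverting this transform returns the strategy. The same inversion underlies optical homodyne tomography \cite{VR}. It requires the distribution for every $(u,v)$, with the values of $u$ and $v$ attached to it.

Later work has clarified how many directions $(u,v)$ are needed. For mixed states they must be dense \cite{KS}. For pure states Jaming \cite{J} related the question to phase retrieval for the Schr\"odinger equation. Pineau, Ramos and Taylor \cite{PRT} proved that the density on a time interval determines any $L^2$ solution on the line, for a large class of potentials. In the free case this means that an arc of directions suffices. Fang and Hou \cite{FH} showed that no finite set of directions does. In all these works each distribution carries its label.

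An observer of a market has no such labels. The traders do not disclose
\begin{itemize}
\item the proportion $u:v$ in which they buy and sell,
\item the volume of their activity,
\item the brokerage that shifts and rescales their profits.
\end{itemize}
In optics these are the phase, the gain and the offset of the detector; the difficulty caused by unknown phases is discussed in \cite{KY}. Tomography with unknown directions has been studied for classical objects, in the plane by Goncharov \cite{G} and by Basu and Bresler \cite{BB}, and in space by Panaretos \cite{Pa}. The planar results use calibrated scales and hold for generic objects. We will show that for pure strategies all three kinds of information can be dropped, without any genericity assumption.

For $e=(u,v)$ put $\X(e)=u\Q+v\P$, and let $e_\theta=(\cos\theta,\sin\theta)$. The law $\mu_\psi(\theta)$ of $\X(e_\theta)$ has the density $|\e^{-\ii\theta H}\psi|^2$. Two laws have the same \emph{shape} if one is the image of the other under a map $x\mapsto ax+b$ with $a\neq0$. We write $S_\psi(\theta)$ for the shape of $\mu_\psi(\theta)$. Our observer sees a set of such shapes and does not know which $\theta$ produced which.

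Some ambiguity is unavoidable. By a \emph{canonical transformation} we mean a product $U$ of a phase space displacement, a metaplectic operator,\footnote{Metaplectic operators are generated by dilations, multiplications by $\e^{\ii ax^2}$ and the Fourier transform \cite{F}. In optics, their products with displacements are called Gaussian unitaries.} a constant phase and possibly complex conjugation. To each $U$ there correspond a matrix $L$ with $\det L=\pm1$ and a vector $z\in\R^2$ such that, for all $e$,
\begin{equation}\label{can}
\text{law of }\X(e)\text{ in }U\psi\;=\;\text{law of }\X(Le)+z\cdot e\text{ in }\psi .
\end{equation}
Every such pair $(L,z)$ occurs. We call $\psi$ and $U\psi$ \emph{equivalent}; they have the same set of shapes. Adapting a term from \cite{PS}, we call a strategy \emph{adiabatic} if it is equivalent to some $h_n$. Such a strategy has only one shape. Finally, $\psi$ has \emph{finite risk} if it belongs to $\Sigma=\{\psi\in H^1(\R):x\psi\in L^2\}$, the form domain of $H$. Our main result is the following.

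\medskip\noindent{\bf (A)} {\it Let $\psi$ have finite risk, let $\phi$ be any strategy, and let $\Theta,\Theta'$ be nonempty open intervals. If $S_\psi(\Theta)=S_\phi(\Theta')$ as sets, then $\phi$ is equivalent to $\psi$. If $\psi$ is not adiabatic, the inclusion $S_\psi(\Theta)\subset S_\phi(\R)$ is enough.}

\medskip
When scales and origins are known and only the directions are hidden, the ambiguity shrinks to rotations and reflections of the phase space.

\medskip\noindent{\bf (B)} {\it Let $\psi$ have finite risk. If the sets of laws $\mu_\psi(\R)$ and $\mu_\phi(\R)$ coincide, then $\phi$ is a multiple of $\e^{\ii cH}\psi$ or of $\e^{\ii cH}\overline\psi$ for some real $c$. If $\theta$ is uniformly distributed, the projections on these vectors are the only density operators for which the random law $\mu(\theta)$ has the same distribution as for $\psi$.}

\medskip
The thermal tactics of \cite{PS} are the operators $\mathcal R_\gamma=\e^{-\gamma(H-1/2)}$, $\gamma>0$, whose kernels describe the Ornstein--Uhlenbeck process. They reduce the amount of data needed.

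\medskip\noindent{\bf (C)} {\it Let each of $\psi,\phi$ lie in the range of some thermal tactic. If they have infinitely many shapes in common, they are equivalent. If both are combinations of $h_0,\dots,h_N$, $N\ge1$, then $32N^2$ common shapes are enough.}

\medskip
The proof treats the standardized profit distribution as a mechanical system moving under Newton's law. This picture is due to Madelung \cite{M}; see \cite{vR} for its geometric form and \cite{AM} for finite energy solutions. The data give the orbit of the system, but neither its clock nor its Planck constant. As in Jacobi's principle \cite{Ar}, conservation of energy gives one equation for these two unknowns. The curvature of the orbit gives a second one. The main work, in Section 4, is to show that the second equation cannot degenerate on any interval.

\subsection{Example: mixed strategies with the same pictures}

Purity cannot be dispensed with, even if the whole circle is observed with known scales. For $d=2,4$ and small $\delta>0$ define an operator $\varrho_d$ by its characteristic function
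$$\operatorname{Tr}\varrho_d\,\e^{\ii k\X(e_\theta)}=\e^{-k^2/2}+\delta\,k^4\e^{-k^2/4}\cos d\theta .$$
The first term belongs to a Gibbs state, which is diagonal in the basis $h_n$ with positive eigenvalues. In the second term $k^4\cos d\theta$ is a real homogeneous polynomial of degree four in $ke_\theta$. That term therefore belongs to a traceless Hermitian operator on the span of $h_0,\dots,h_4$. Hence $\varrho_d$ is a state for small $\delta$. Its Wigner function is also positive for small $\delta$, since it is a multiple of $\e^{-|z|^2/2}$ plus $\delta$ times a polynomial times $\e^{-|z|^2}$.

The law of $\X(e_\theta)$ in $\varrho_4$ equals that of $\X(e_{2\theta})$ in $\varrho_2$. So the two states give the same set of laws, and the same random law when $\theta$ is uniform. Both are centred with unit covariance matrix, so an equivalence between them would have $z=0$ and $L$ orthogonal. No such map turns $\cos2\theta$ into $\cos4\theta$. Thus (A) and (B) fail for mixed strategies and for classical probability densities on the plane.

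\section{Canonical form of a strategy}

Let $\psi$ have finite risk. Its covariance matrix is positive definite. By (\ref{can}) we may pass to an equivalent strategy with zero means and covariance matrix $\sigma^2\,\mathrm{Id}$, which we say is in \emph{canonical form}. This changes the directions by a homeomorphism, so intervals go to intervals. Put
$$\eps=\sigma^{-2},\qquad \Psi(x,t)=\sigma^{1/2}\,(\e^{-\ii tH}\psi)(\sigma x).$$
The angle $t$ now plays the role of time, and $\eps$ that of Planck's constant:
\begin{equation}\label{sch}
\ii\eps\,\partial_t\Psi=-\tfrac12\eps^2\,\partial_x^2\Psi+\tfrac12x^2\Psi .
\end{equation}
The map $t\mapsto\Psi(t)$ is continuous into $\Sigma$, so $\Psi$ is jointly continuous. We introduce the amplitude, the density and the flux,
$$R=|\Psi|,\qquad\rho=R^2,\qquad j=\eps\operatorname{Im}(\overline\Psi\,\partial_x\Psi).$$
Rotations preserve the canonical form. Hence at all times
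\begin{equation}\label{mom}
\int x\rho=\int j=\int xj=0,\qquad\int\rho=\int x^2\rho=\eps^2\!\int|\partial_x\Psi|^2=1 .
\end{equation}
So $\rho(t)$ is the standardized profit density, and $\rho(t+\pi)$ is its mirror image. Quantities belonging to a second strategy $\phi$ in canonical form will carry a tilde. Then $S_\psi(t)=S_\phi(s)$ if and only if $\rho(t)$ equals $\tilde\rho(s)$ or $\tilde\rho(s+\pi)$. Note that $\eps$ and $\tilde\eps$ need not be equal a priori.

\section{Flow of profits}

We write $(f,a)$ for the value of a distribution $f$ on a real test function $a\in C_c^\infty(\R)$. Equation (\ref{sch}) implies
\begin{gather}
\partial_t\rho+\partial_xj=0,\label{cont}\\
\partial_tj+\eps^2\partial_x\bigl(|\partial_x\Psi|^2-\tfrac14\partial_x^2\rho\bigr)+x\rho=0 .\nonumber
\end{gather}
For Schwartz data this is a direct computation. After testing in $x$ and integrating in $t$ every term is a continuous quadratic form on $\Sigma$, so the identities extend to all data of finite risk. In particular $(j,a)$ is $C^1$ and $(\rho,a)$ is $C^2$ in $t$.

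Put $j^2/\rho=0$ where $\rho=0$. Since $\partial_x\Psi=0$ almost everywhere on that set, $\eps^2|\partial_x\Psi|^2=j^2/\rho+\eps^2(\partial_xR)^2$ almost everywhere. Define
$$K=\int\frac{j^2}{\rho},\qquad I=\int(\partial_xR)^2,\qquad \Pi=(\partial_xR)^2-\tfrac14\partial_x^2\rho,\qquad D=\partial_x\Pi+Ix\rho .$$
The quantities $I$, $\Pi$ and $D$ depend on the density alone. By (\ref{mom}), energy conservation and Newton's law take the form
\begin{gather}
K+\eps^2I=1,\label{en}\\
\partial_tj+\partial_x(j^2/\rho)+Kx\rho+\eps^2D=0 .\label{newt}
\end{gather}
The functions $j,\partial_xR\in L^2$ and $j^2/\rho\in L^1$ depend continuously on $t$ in these spaces.\footnote{We use the continuity of $\Psi\mapsto|\Psi|$ on $H^1$. Where the limit function is nonzero it follows from the chain rule and dominated convergence. On its zero set it follows from $|\partial_xR|\le|\partial_x\Psi|$.} Hence $K$, $I$ and $(D,a)$ are continuous.

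We need two uniqueness facts. Below, $\Omega$ and $T$ denote nonempty open intervals of $x$ and $t$.

\medskip\noindent{\bf (i)} {\it A distributional solution of (\ref{sch}) on $\R\times T$ that vanishes on $\Omega\times T$ vanishes on $\R\times T$.}

\medskip
Holmgren's theorem \cite[Theorem 8.6.5]{H} says that a solution of a linear equation with analytic coefficients which vanishes on one side of a noncharacteristic curve near a point vanishes in a neighbourhood of that point. For (\ref{sch}), a curve is noncharacteristic when its normal has a nonzero $x$-component. Take $(x_0,t_0)\in\Omega\times T$ and $[t_0-d,t_0+d]\subset T$. The ellipses $(x-x_0)^2/l^2+(t-t_0)^2/d^2\le1$ miss the support for small $l$. A first point of contact as $l$ grows would have $x\ne x_0$, so it would be noncharacteristic. Holmgren's theorem excludes this, which proves (i).

\medskip\noindent{\bf (ii)} {\it Two solutions of (\ref{sch}) of finite risk, with the same $\eps$ and the same density on $\R\times T$, are proportional.}

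\medskip
This is a simple case of the phenomenon studied in \cite{PRT}, and we use the argument indicated there for regular solutions. By (\ref{cont}) the fluxes have the same $x$-derivative. They are in $L^2$, so they coincide. On a rectangle where $\rho>0$, both solutions have the logarithmic derivative $\partial_x\rho/(2\rho)+\ii j/(\eps\rho)$. Hence $\tilde\Psi=c(t)\Psi$ there. Testing (\ref{sch}) shows that $c$ is $C^1$ with $\dot c=0$. By (i), $\tilde\Psi=c\Psi$ on a strip, and therefore at all times.

\section{``Classical'' picture of the flow}

The term $D$ in (\ref{newt}) is the only one that bends the orbit. The following statement says that it does so in every interval.

\medskip\noindent{\bf (iii)} {\it Let $\psi$ be in canonical form. If $j(t)$ and $D(t)$ are linearly dependent for all $t$ in an open interval $T$, then $\psi$ is a multiple of some $h_n$.}

\medskip
Suppose first that $j=0$ on $T$. Then $\rho$ is constant there. Applying (ii) to $\Psi(t)$ and $\Psi(t+h)$ shows that $\e^{-\ii hH}\psi$ is proportional to $\psi$ for all small $h$. So $\psi$ is an eigenvector of $H$.

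In the remaining case we shrink $T$ so that $(j,a)\neq0$ on $T$ for some $a$. Then
\begin{equation}\label{deg}
D(t)=b(t)\,j(t)
\end{equation}
with $b$ continuous. We will derive a contradiction in four steps.

\emph{The quantiles move as classical particles.} Let $M(x,t)=\int_{-\infty}^x\rho$. Shrinking $T$, choose a bounded interval $\Omega$ with $\rho>0$ on $\overline\Omega\times\overline T$, and an open interval $\Delta$ whose closure lies in $M(\Omega,t)$ for all $t\in T$. For $m\in\Delta$ define the quantile $\xi(m,t)\in\Omega$ by $M(\xi,t)=m$. It is continuous, and $C^1$ in $m$ with $\partial_m\xi=1/\rho$. Put $V=j/\rho$ on $\Omega\times T$.

By (\ref{cont}), $M$ is a $C^1$ function of $t$ with values in $L^2(\Omega)$, and $\partial_tM=-j$. It is also jointly continuous. Take $g\in C_c^\infty(\Delta)$ with primitive $\Gamma$, and put
$$Y(t)=\int\xi g\,dm=\int x\,g(M)\rho\,dx=\mathrm{const}-\int_\Omega\Gamma(M)\,dx .$$
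Then
\begin{equation}\label{vel}
\dot Y=\int g(M)\,j\,dx=\int V(\xi,t)\,g\,dm .
\end{equation}
We differentiate once more. The difference quotients of $g(M)$ converge in $L^2$ to $-g'(M)j$, which contributes $-\int g'(M)j^2$. At a fixed time $g(M)$ is a compactly supported $C^1$ function. It is an admissible test function in (\ref{newt}), because by (\ref{deg}) only integrable functions and the first derivative of one occur there. The variation of $j$ thus contributes $\int g'(M)j^2-KY-\eps^2b\dot Y$. The quadratic terms cancel, and
$$\ddot Y+\eps^2b\,\dot Y+KY=0 .$$
The coefficients do not depend on $g$. Fix $t_0\in T$ and a nearby $t_1\ne t_0$. There are solutions $\alpha,\beta$ of this equation with $\alpha(t_0)=\beta(t_1)=1$ and $\alpha(t_1)=\beta(t_0)=0$. Writing $\xi_i=\xi(\cdot,t_i)$ and using (\ref{vel}), we obtain on $\Delta$
\begin{equation}\label{lag}
\xi=\alpha\,\xi_0+\beta\,\xi_1,\qquad V(\xi,t)=\dot\alpha\,\xi_0+\dot\beta\,\xi_1 .
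\end{equation}

\emph{The quantiles are smooth in $m$.} On $\Omega$, relation (\ref{deg}) and the definition of $\Pi$ give
$$\partial_x\Pi=\rho\,(bV-Ix),\qquad\partial_x^2\rho=(\partial_x\rho)^2/\rho-4\Pi .$$
Suppose that $\xi_0,\xi_1\in C^k$ with $k\geq1$. By (\ref{lag}), $V(\cdot,t_i)$ is $C^k$ on $\xi_i(\Delta)$. The first equation gives $\Pi\in C^1$ there. The second then gives $\partial_x^2\rho\in L^1_{\rm loc}$, so $\rho\in C^1$. Iterating the two equations yields $\rho(t_i)\in C^{k+3}$, and hence $\xi_i\in C^{k+1}$. By induction $\xi_0$ and $\xi_1$ are smooth. By (\ref{lag}), so are $\rho(t)$ and $V(t)$ on $\xi(\Delta,t)$ for every $t\in T$. There $\partial_x\Pi=-\frac12\rho\,\partial_x(\partial_x^2R/R)$, so (\ref{deg}) reads
\begin{equation}\label{bohm}
\partial_x\bigl(\partial_x^2R/R\bigr)=2\,(Ix-bV).
\end{equation}

\emph{The motion is affine.} Use $y=\xi_0(m)$ as a coordinate and put $\eta(y)=\xi_1(m)$, so that $\eta'>0$. Shrink $T$ around $t_0$ so that $\alpha>0$. The ratio $\zeta=\beta/\alpha$ is strictly monotone, because the Wronskian of $\alpha$ and $\beta$ does not vanish. With $\Lambda=1+\zeta\eta'(y)>0$ and $R_0=R(\cdot,t_0)$ we have
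$$x=\alpha\,(y+\zeta\eta),\qquad \partial_x=\alpha^{-1}\nabla,\qquad \log R=\ell-\tfrac12\log\alpha,$$
where $\nabla=\Lambda^{-1}\partial_y$ and $\ell=\log R_0(y)-\frac12\log\Lambda$. The left side of (\ref{bohm}) is therefore $\alpha^{-3}F(y,\zeta)$, with
$$F=\nabla\bigl(\nabla^2\ell+(\nabla\ell)^2\bigr).$$
This is a polynomial in $\Lambda^{-1}$ whose coefficients are polynomials in $\zeta$. We use $\partial_y\Lambda=\zeta\eta''$ and let dots stand for lower powers of $\Lambda^{-1}$. Then
$$\nabla\ell=-\frac{\zeta\eta''}{2\Lambda^2}+\cdots,\qquad
\nabla^2\ell+(\nabla\ell)^2=\frac{5(\zeta\eta'')^2}{4\Lambda^4}+\cdots,\qquad
F=-\frac{5(\zeta\eta'')^3}{\Lambda^6}+\cdots.$$
So whenever $\eta''(y)\neq0$, the rational function $F(y,\cdot)$ has exactly one finite pole, at $\zeta=-1/\eta'(y)$.

On the other hand, (\ref{lag}) and (\ref{bohm}) show that
$$F(y,\zeta)=A_1(\zeta)\,y+A_2(\zeta)\,\eta(y)$$
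on an interval of $\zeta$, for some functions $A_1,A_2$. Hence the functions $F(y,\cdot)$ span a space of dimension at most two. If $\eta''$ were nonzero somewhere, we could find three points $y$ with $\eta''\ne0$ and distinct values of $\eta'$. The three rational functions would have distinct poles, so they would be linearly independent on every interval. This is impossible, and $\eta$ is affine.

\emph{An affine motion is at rest.} We now have $\xi=\lambda(t)\xi_0+c(t)$, with $\lambda>0$ and $\lambda,c\in C^2$. Hence $V=p(t)x+q(t)$ with $p,q\in C^1$. On a small rectangle around a point $(\xi_0(m),t_0)$ it follows that
\begin{equation}\label{aff}
\Psi=\lambda^{-1/2}R_0\Bigl(\frac{x-c}{\lambda}\Bigr)\exp\frac{\ii}{\eps}\bigl(\tfrac12px^2+qx+f(t)\bigr)
\end{equation}
with $f$ real. Testing (\ref{sch}) shows that $f$ can be taken $C^1$.

By (\ref{bohm}) at $t_0$, the quotient $R_0''/R_0$ is a polynomial on $\xi_0(\Delta)$. So the restriction of $R_0$ to that interval extends to an entire function, real on the real axis. With this extension the right side of (\ref{aff}) is entire in $x$ and $C^1$ in $t$. It solves (\ref{sch}) on the rectangle, and so by analyticity in $x$ on the whole strip. By (i) it equals $\Psi$ on the strip. Consequently $j=(px+q)\rho$ for all real $x$. But (\ref{mom}) gives $q=\int j=0$ and $p=\int xj=0$. Thus $j=0$, contrary to our assumption. This proves (iii).

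\section{Recovery of the hidden parameters}

Suppose that $j$ and $D$ are linearly independent on an interval. Let the curve of densities be parametrized there by any $C^2$ coordinate $r$ with $\dot r\neq0$. The flux per unit of $r$, namely $J=j/\dot r$, is the unique $L^2$ solution of $\partial_xJ=-\partial_r\rho$. It is therefore known to the observer, as are $I$, $D$ and $G=\int J^2/\rho$. Equations (\ref{en}) and (\ref{newt}) become
$$\dot r^2G+\eps^2I=1,\qquad \ddot r\,J+\dot r^2\bigl(\partial_rJ+\partial_x(J^2/\rho)+Gx\rho\bigr)+\eps^2D=0 .$$
At a given $r$ choose a test function $a$ with $(J,a)=0$ and $(D,a)=1$, and put
$$\nu=\bigl(\partial_rJ+\partial_x(J^2/\rho)+Gx\rho,\;a\bigr).$$
The second equation gives $\dot r^2\nu+\eps^2=0$. Combining it with the first, we find
\begin{equation}\label{rec}
\Bigl(\frac{dt}{dr}\Bigr)^2=G-\nu I,\qquad\eps^2=\frac{-\nu}{G-\nu I}\,.
\end{equation}
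These formulas recover the clock, up to its origin and orientation, and the Planck constant from the curve of densities alone. On every interval without nodes, $\Psi$ is then a constant multiple of $\sqrt\rho\,\exp\bigl(\ii\eps^{-1}\!\int\dot rJ/\rho\,dx\bigr)$.

The correspondence between the directions of two strategies is not assumed to be continuous or even single valued. The next statement deals with this.

\medskip\noindent{\bf (iv)} {\it Let $\psi,\phi$ have finite risk and be in canonical form, and let $\psi$ not be adiabatic. Let $E\subset(\R/2\pi\mathbb Z)^2$ be a closed set of pairs $(t,s)$ with $\rho(t)=\tilde\rho(s)$, whose first projection contains an open interval. Then there are a sign and a constant $c$ such that $(t,\pm t+c)\in E$ for all $t$ in some interval. Moreover, $\phi$ is a multiple of $\e^{\ii cH}\psi$ if the sign is $+$, and of $\e^{\ii cH}\overline\psi$ if it is $-$.}

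\medskip
By (iii) and continuity, $j$ and $D$ are independent on a subinterval. Since $j$ is a nonzero $L^2$ function, $\partial_xj\ne0$. After shrinking the interval again we can choose a test function $a_0$ such that $r(t)=(\rho(t),a_0)$ has $\dot r\neq0$.

The function $\tilde r(s)=(\tilde\rho(s),a_0)$ is $C^2$ on the circle. By Sard's theorem its critical values form a compact null set. Hence there is a compact interval $T_0$ inside our interval such that $r(T_0)$ contains none of them. The preimage of $r(T_0)$ under $\tilde r$ consists of finitely many arcs, each mapped diffeomorphically onto it. So the equation $\tilde r(s)=r(t)$ has finitely many solutions $s_1(t),\dots,s_k(t)$, each a $C^2$ function on $T_0$ with nonzero derivative. The closed sets $\{t:(t,s_i(t))\in E\}$ cover $T_0$, so one of them contains an interval.

On that interval both strategies trace the same curve of densities, with the common coordinate $r$. Formulas (\ref{rec}) apply to both. They give $\tilde\eps=\eps$ and $(ds_i/dt)^2=1$, so $s_i=\pm t+c$. Now apply (ii) to $\Psi(t)$ and $\tilde\Psi(t+c)$ if the sign is $+$, and to $\Psi(t)$ and $\overline{\tilde\Psi(c-t)}$ if it is $-$. This proves (iv).

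\medskip
We can now prove (A). Observe first that \emph{a strategy of finite risk whose shape is constant on an interval is adiabatic}. Indeed, in canonical form $\rho(t)$ then takes at most two values on that interval. By continuity it is constant, so $j=0$ and (iii) applies. Observe also that a strategy with finite variance in two nonparallel directions has finite risk, because $\Q$ and $\P$ are linear combinations of the two corresponding operators.

If $\psi$ is not adiabatic, $S_\psi(\Theta)$ contains two different shapes of finite variance. They are shapes of $\phi$, so $\phi$ has finite risk. Pass to canonical forms and apply (iv) to the set of all pairs with $\rho(t)=\tilde\rho(s)$. It follows that $\phi$ is equivalent to $\psi$.

If $\psi$ is equivalent to $h_n$ and $S_\phi(\Theta')=S_\psi(\Theta)$, the two observations show that $\phi$ is equivalent to some $h_m$. Counting the zeros of the density gives $m=n$. This completes the proof of (A).

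\medskip
We turn to (B). By (A), $\phi$ is equivalent to $\psi$. Suppose first that $\psi$ is not adiabatic. By (\ref{can}) there are an invertible matrix $A$ and a vector $z$ such that $\X(e)$ has in $\psi$ the mean $z\cdot e$, the standard deviation $|Ae|$ and the standardized density $\rho(t)$, where $e_t=Ae/|Ae|$. Define $\tilde A$ and $\tilde z$ in the same way for $\phi$.

Apply (iv) to the set of pairs $(t,s)$ that come from unit vectors $e,\tilde e$ with equal laws. Let $O$ be the orthogonal map $e_t\mapsto e_{\pm t+c}$. For $e$ in an arc, $\tilde A\tilde e$ is a positive multiple of $OAe$. The variances agree, so $\tilde A\tilde e=OAe$. Thus $B=\tilde A^{-1}OA$ maps an arc of the unit circle into the unit circle, and is orthogonal. The means agree too, so $\tilde z\cdot Be=z\cdot e$ on the arc and hence for all $e$. By (iv), $\tilde\rho(\pm t+c)=\rho(t)$ for all $t$. Therefore $\X(Be)$ has in $\phi$ the law that $\X(e)$ has in $\psi$, for every $e$. Uniqueness for the Radon transform gives the claim.

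A strategy equivalent to $h_n$ is fixed by $n$, its mean vector $z$ and its covariance matrix $C$. It remains to see that the set of pairs $(z\cdot e,\,e\cdot Ce)$, $|e|=1$, determines $(z,C)$ up to an orthogonal map. If $z=0$, the range of the second coordinate gives the eigenvalues of $C$. Otherwise rotate $z$ to $(|z|,0)$, where $|z|$ is the maximum of the first coordinate. The points with first coordinate $|z|$, $0$ and $|z|/\sqrt2$ then give $C_{11}$, $C_{22}$ and $|C_{12}|$.

Finally, Plancherel's formula for the characteristic function of a density operator $\varrho$ reads
$$\operatorname{Tr}\varrho^2=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\bigl|\widehat{\mu(\theta)}(k)\bigr|^2k\,dk\,d\theta .$$
So the distribution of the random law $\mu(\theta)$ decides whether $\varrho$ is pure. Its support in the weak topology is the compact set $\mu(\R)$. The second assertion of (B) now follows from the first.

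\section{Thermal tactics and diffusion of prices}

Let $\psi=\sum c_nh_n$ lie in the range of $\mathcal R_\gamma$, so that $|c_n|\le\mathrm{const}\cdot\e^{-\gamma n}$. Creation and annihilation operators give
$$\|\X(e_\theta)^kh_n\|\le2^{k/2}\sqrt{(n+k)!/n!}\,.$$
By the Cauchy--Schwarz inequality and $\sum_n\e^{-\gamma n}(n+k)!/n!=k!\,(1-\e^{-\gamma})^{-k-1}$, the moment of order $2k$ is at most $\mathrm{const}^{k+1}k!$. Hence each profit law is determined by its moments. These are trigonometric polynomials in $\theta$, so the standardized moments $\kappa_k(\theta)$ are real analytic on the circle. The same holds for the standardized moments $\tilde\kappa_k$ of $\phi$.

Suppose that there are infinitely many common shapes. Then there are distinct $\theta_n$ and distinct $\theta_n'$ with $\kappa_k(\theta_n)=\tilde\kappa_k(\theta'_n)$ for all $k$. We may assume that both sequences converge monotonically. Some $\kappa_l$ is nonconstant. It takes infinitely many values along $\theta_n$, so $\tilde\kappa_l$ is nonconstant as well.

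Let $\kappa_*$ be the limit of $\kappa_l(\theta_n)$. After passing to a subsequence, $\kappa_l(\theta_n)-\kappa_*$ has a fixed sign. Near the two limit points there are analytic coordinates $\omega$ and $\omega'$, positive along the sequences, and integers $p,q\ge1$ such that
$$\pm(\kappa_l-\kappa_*)=\omega^p,\qquad\pm(\tilde\kappa_l-\kappa_*)=\omega'^{\,q}.$$
Define $\theta(\tau)$ by $\omega=\tau^q$ and $\theta'(\tau)$ by $\omega'=\tau^p$. The pairs $(\theta_n,\theta_n')$ correspond to positive numbers $\tau_n\to0$. For every $k$, the function $\kappa_k(\theta(\tau))-\tilde\kappa_k(\theta'(\tau))$ is analytic on one fixed interval around $0$ and vanishes at the $\tau_n$. So it vanishes identically, and a whole arc of shapes of $\psi$ consists of shapes of $\phi$. Since $\psi$ has more than one shape, it is not adiabatic, and (A) gives the first part of (C).

Now let $\psi$ and $\phi$ be inequivalent combinations of $h_0,\dots,h_N$. By the first part they have finitely many common shapes. Their profit densities are $f_\theta(x)\e^{-x^2}$ and $\tilde f_{\theta'}(x)\e^{-x^2}$. Here $f_\theta$ and $\tilde f_{\theta'}$ are polynomials in $x$ whose coefficients are trigonometric polynomials of degree at most $N$. An affine map between two such densities must preserve the Gaussian factor, so it is $x\mapsto\pm x$. The sign can be absorbed by adding $\pi$ to $\theta'$. Thus the common shapes correspond to the solutions of $f_\theta=\tilde f_{\theta'}$.

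Choose one solution for each common shape. Parametrize both circles by tangents of half angles, with origins chosen so that these solutions stay finite. The equation becomes a system of real polynomial equations of degree at most $4N$ in two variables. On each connected component of its solution set $f_\theta$ is continuous and takes finitely many values, so it is constant. By Milnor's theorem \cite{Mi}, a subset of $\R^m$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^{m-1}$ components. Hence there are at most $4N(8N-1)<32N^2$ common shapes. This completes the proof of (C).

\medskip
Thermal tactics act on amplitudes and keep a strategy pure. A diffusion acting on probabilities has a different effect, and its duration cannot be added to the hidden parameters in (A). To see this, take $\phi_\alpha\propto(x-\alpha)\e^{-x^2/2}$ with $\alpha>0$, and put $n_\alpha=\alpha^2+\frac12$. The profit density is $(x^2-2\alpha x\cos\theta+\alpha^2)\e^{-x^2}/(\sqrt\pi\,n_\alpha)$. After multiplying the profit by $2\sqrt{n_\alpha}$, its characteristic function is
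$$\e^{-n_\alpha k^2}\,(1-2\ii\chi k-k^2),\qquad\chi=\frac{\alpha\cos\theta}{\sqrt{n_\alpha}}\,.$$
The two zeros lie on the unit circle, so $|\chi|$ depends only on the shape. Its maximum $\alpha/\sqrt{n_\alpha}$ increases with $\alpha$, so the strategies $\phi_\alpha$ are pairwise inequivalent.

Now let $\alpha<\alpha'$. A Bachelier diffusion of variance $(n_{\alpha'}-n_\alpha)/(2n_\alpha)$ replaces $n_\alpha$ by $n_{\alpha'}$ in the exponent and leaves $\chi$ unchanged. It therefore turns every shape of $\phi_\alpha$ into a shape of $\phi_{\alpha'}$. The same is true of an Ornstein--Uhlenbeck diffusion of suitable duration, which differs from a Bachelier diffusion only by a rescaling.

\section{Final remarks}

We have shown that the tomography of strategies proposed in \cite{PS} needs neither the activity parameters nor the brokerage, and that any short arc of directions is enough. The missing information is contained in the distributions themselves, and formula (\ref{rec}) extracts it. The example of Section 1.1 shows that a classical probability distribution of prices need not contain it.

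The result also applies to the time evolution of a single price. Suppose that a strategy evolves under an unknown Hamiltonian, at most quadratic in $\Q$ and $\P$, with continuous time-dependent coefficients and a nonvanishing coefficient of $\P^2$. The price at time $t$ is then $u(t)\Q+v(t)\P+c(t)$ with $u\dot v-v\dot u\ne0$, so its direction sweeps an interval. By (A), the undated shapes of the price distributions determine a strategy of finite risk up to equivalence. In particular, phase retrieval for the free Schr\"odinger equation on the line remains possible in this sense when the mass, the clock and the scale of each snapshot are unknown.

Our statements concern exact distributions and a single commodity, and we give no stability estimate. Finite risk enters through (\ref{en}) and (\ref{newt}). The labelled theorem of \cite{PRT} does not need this assumption, and we do not know whether (A) holds without it.

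\end{document}
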